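\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\newtheorem*{fact}{Fact}

\newcommand{\K}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Def}{\mathbf{Def}}
\newcommand{\GC}{\mathbf{GC}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
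\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\codim}{codim}

\title{From a single Lie algebra to the Kontsevich graph complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Wolff identified the universal deformation complex of the Lie--Poisson bracket with the Kontsevich graph complex. We extend this theorem from the Lie operad to individual Lie algebras, allowing all polydifferential cochains on the symmetric algebra. If the bracket has infinite slice rank, then for every degree shift $d$ the deformation cohomology is freely generated over the Poisson cohomology by the graph cohomology and one rescaling class. In particular, the Grothendieck--Teichm\"uller Lie algebra embeds into the polydifferential homotopy derivations of the Schouten algebra of every infinite-dimensional simple Lie algebra. For $d=1$ and an arbitrary ungraded Lie algebra, the same description holds in degrees up to the codimension of the commuting variety. When coefficients are allowed, the hypothesis of the first result is necessary and the range of the second is optimal for every nonzero Lie algebra. For reductive Lie algebras the range is the number of roots, and it is optimal without coefficients.
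\end{abstract}

\maketitle

\section{Introduction}

Graph complexes describe those deformations of an algebraic structure which are given by one formula for all structures of the same type. It is harder to decide what they say about one fixed structure: a universal class may become trivial there, and the structure may have deformations of its own. We study both questions for linear Poisson structures.

The polydifferential functor $\cO$ of S.~Merkulov and T.~Willwacher \cite{MW} turns a prop acting on a graded space $V$ into an operad acting on the symmetric algebra $\odot V$. A Lie bracket of degree $1-d$ in a prop $\cP$ gives a morphism of operads
\[
i:\Lie_d\longrightarrow \cO(\cP).
\]
The main theorem of V.~Wolff \cite{Wo1} treats the initial case $\cP=\Lie_d$. It says that the connected part of the deformation complex of $i$ is quasi-isomorphic to the Kontsevich complex $\GC_d^{\geq2}$ of connected graphs with at least bivalent vertices.

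We are interested in the case $\cP=\End_V$, where $\g=V[d-1]$ is a fixed graded Lie algebra. The deformation complex is then the Chevalley--Eilenberg complex $\cD(V)$ of all polydifferential cochains of $\odot V$ with values in itself. Its elements are no longer combinations of graphs. It contains the Poisson complex of multiderivations, the derivation $D$ which multiplies $\odot^mV$ by $1-m$, and the universal cocycles of \cite{Wo1}. Multiplying these gives a map
\begin{equation}\label{eq:main}
\bigoplus_{m\geq 0}H^\bullet(\g,\odot^m V)\otimes \odot\Big(\big(\K D\oplus H^\bullet(\GC_d^{\geq2})\big)[-d]\Big)\longrightarrow H^\bullet(\cD(V)).
\end{equation}

Our first main result (Theorem \ref{thm:A}) says that, for every $d$, the map \eqref{eq:main} is an isomorphism unless $V$ has a subspace $\fa$ of finite codimension with $[\fa,\fa]$ finite-dimensional. It applies, for instance, to all infinite-dimensional simple Lie algebras. Both this statement and the theorem of \cite{Wo1} are instances of one result on props (Theorem \ref{thm:prop}). For $d=2$ and $\g=\Der\K[t]$ it shows that the polydifferential homotopy derivations of the Schouten algebra $\wedge\g$, modulo trivial and inner ones, are exactly $\K D\oplus\grt_1$ (Corollary \ref{cor:grt}).

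Our second main result (Theorem \ref{thm:B}) concerns $d=1$ and puts no condition on the ungraded Lie algebra $\g$. Let
\[
c(\g)=\codim\{(x,y)\in\g\times\g\ :\ [x,y]=0\},
\]
where in infinite dimension one takes the supremum over finite-dimensional subspaces. Then \eqref{eq:main} is bijective in degrees $\leq c(\g)$ and injective in degree $c(\g)+1$. For $\mathfrak{sl}_N$ this range is $N^2-N$.

Both results hold with coefficients twisted by any $\g$-module, and in this form neither can be improved: the hypothesis of the first is necessary, and $c(\g)$ is the exact range for every $\g\neq0$. For reductive $\g$ we give in \S\ref{sec:red} an explicit untwisted cocycle of degree $c(\g)+1$ outside the image of \eqref{eq:main}. We do not determine the exact untwisted range for other Lie algebras, nor a range for the graded Lie algebras excluded from the first result. All differential operators in this paper have finite order.

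Apart from \cite{Wo1}, the closest results are the comparison theorems of \cite{MW}, proved within a general theory of graph complexes attached to properads, and the version for Lie bialgebras in \cite{Wo2}. They concern props spanned by disjoint unions of connected operations, and we claim nothing new in that case. For constant nondegenerate brackets the stable cohomology was studied by V.~Guillemin and S.~Shnider \cite{GS} and M.~Kontsevich \cite{Ko}, and T.~Willwacher \cite{W2} proved an analogue of \eqref{eq:main} for polyvector fields in infinitely many variables. The low degrees for symplectic manifolds go back to \cite{Ve,DGL}. A linear Poisson structure is degenerate and its rank is not constant. We deal with this by two tools from commutative algebra: the polynomiality criterion of D.~Erman, S.~Sam and A.~Snowden \cite{ESS}, and the acyclicity lemma of C.~Peskine and L.~Szpiro \cite{PS}. The number $c(\g)$ is the geometric rank of the bracket in the sense of S.~Kopparty, G.~Moshkovitz and J.~Zuiddam \cite{KMZ}.

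\section{Reminder on the polydifferential functor}

We work over a field $\K$ of characteristic zero, with the Koszul sign rule. For graded spaces, $\Hom$ is the span of the homogeneous maps.

Let $\cP$ be a graded prop with zero differential. Let $\omega\in\cP(1,2)$ be a $\Lie_d$-bracket, that is, a $(-1)^d$-symmetric operation of degree $1-d$ satisfying the Jacobi identity. We use only the empty operation $1\in\cP(0,0)$, the horizontal composition and the partial vertical compositions, so $\cP$ need not contain identity operations. There are two basic examples. One is $\End_V$ for a $\Lie_d$-algebra $V$. The other is the prop closure of an augmented operad, spanned by disjoint unions of elements of the augmentation ideal. Thus the prop closure of $\Lie_d$, again denoted $\Lie_d$, is spanned by forests of Lie trees with at least two leaves each. It maps to every $\cP$.

For a finite-dimensional vector space $U$ put
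\[
M(U)=\bigoplus_{m,n\geq0}\cP(m,n)_{\bS_m}\otimes_{\bS_n}U^{\otimes n}.
\]
Horizontal composition makes $M(U)$ a graded commutative algebra, naturally in $U$. The operad $\cO(\cP)$ of \cite{MW} has components $\cO(\cP)(k)=M(\K^k)$. Let $e_1,\dots,e_k$ be the basis of $\K^k$. We picture $p\otimes e_{i_1}\otimes\dots\otimes e_{i_n}$ as $k$ \emph{vertices} and a \emph{decoration} $p$ whose $j$th input leg is attached to the vertex $i_j$. The \emph{valency} of the vertex $i$ is the degree in $e_i$. We write $\omega_{ij}=\omega\otimes e_i\otimes e_j$. To form $\Gamma_1\circ_i\Gamma_2$, one removes the vertex $i$ and reattaches its legs in all possible ways to vertices of $\Gamma_2$ or to distinct outputs of the decoration of $\Gamma_2$. The morphism $\Lie_d\to\cO(\cP)$ sends the generator to $\omega_{12}$.

\begin{ex}
For $\cP=\End_V$ we have
\begin{equation}\label{eq:MV}
M(U)=\bigoplus_{m,n\geq0}\Hom\big(\odot^n(V\otimes U^*),\odot^mV\big),\qquad M(0)=A:=\odot V .
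\end{equation}
An element of $M(\K^k)$ acts on $f_1,\dots,f_k\in A$ by differentiating $f_i$ once for each leg at the vertex $i$ and multiplying the results with the outputs. So $\cO(\End_V)$ is the operad of polydifferential operators on $A$ of finite order whose coefficients have bounded polynomial degree. The last condition is automatic if $\dim V<\infty$. The element $\omega_{12}$ is the Lie--Poisson bracket.
\end{ex}

\section{Deformation complexes}

Let $\tau_0,\tau_1,\dots$ be graded commuting symbols of degree $d$, and put
\[
\cD=\cD(\cP)=\bigoplus_{k\geq0}\big(\tau_1\cdots\tau_k\,M(\K^k)\big)_{\bS_k}.
\]
We call $k$ the \emph{arity}. The product of the components of positive arity, shifted by $[d]$, is $\Def(\Lie_d\to\cO(\cP))$. The Chevalley--Eilenberg differential $\delta$ raises the arity by one and is a derivation of the cup product, which is given by disjoint union. From now on $H^k$ denotes cohomology in arity $k$. For $d=1$ and ungraded $V$ this is the usual Chevalley--Eilenberg degree.

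\begin{defi}
Let $r\leq\infty$. A morphism of complexes is an \emph{$r$-isomorphism} if its cone has no cohomology in arities $\leq r$. Equivalently, it is bijective on $H^k$ for $k\leq r$ and injective on $H^{r+1}$.
\end{defi}

The differential has two kinds of terms, as in \cite[\S4]{Wo1}. In the first kind, a new bracket takes one input from a new univalent vertex, and the other from an old vertex or from an output of the decoration. In the second kind, a vertex is replaced by two vertices feeding a new bracket. Each of its legs moves to one of these two vertices or, for at most one leg, to the output of the bracket.

Write $\delta=\delta_0+\delta_1$, where $\delta_1$ collects the terms in which the new bracket is vertically composed with the decoration. Define the \emph{weight} to be the sum over all vertices of the valency minus $2$. Then $\delta_0$ preserves the weight and $\delta_1$ lowers it by one. The symbol $\gr$ will refer to the increasing filtration by weight.

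Let $\bar\cD\subset\cD$ be the subcomplex in which every vertex has positive valency. At such a vertex, the terms of the second kind in which all legs go to the same new vertex cancel the term of the first kind. Hence on $\bar\cD$, with a suitable choice of the overall sign of $\delta$,
\begin{equation}\label{eq:d0}
\delta_0(\tau_1\cdots\tau_k\,x)=\frac12\sum_{i=1}^k\tau_0\,\omega_{0i}\,\tau_1\cdots\tau_k\,\big(x|_{e_i\mapsto e_0+e_i}-x|_{e_i\mapsto e_0}-x\big).
\end{equation}
So $\delta_0$ ignores univalent vertices and splits any other vertex into two vertices of valency at least $2$. In particular $\delta$ never decreases the number of univalent vertices in $\bar\cD$.

The elements all of whose vertices are univalent form a subcomplex $\bar\cX$. Let $\varepsilon=\tau_1$ be the single vertex without legs. Then $\delta\varepsilon$ is a nonzero multiple of $\tau_1\tau_2\omega_{12}\in\bar\cX$. As algebras $\cD=\bar\cD\otimes\odot(\K\varepsilon)$, and $\cX=\bar\cX\otimes\odot(\K\varepsilon)$ is a subcomplex.

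Now let $\cP=\End_V$, write $\cD(V)$ for $\cD$, and let $W$ be a graded module over $\g=V[d-1]$. The $A$-module $\bigoplus_m\Hom(W,\odot^mV)$ has a compatible action of $\g$, so it is a Poisson module over $A$. Taking values in it instead of $A$ gives complexes $\cD_W,\bar\cD_W,\cX_W,\bar\cX_W$; the case $W=\K$ is the previous one. The differential has one more term, in which a new univalent vertex acts on $W$, and we count it in $\delta_1$.

Let $\cB\subset\bar\cD(V)$ be spanned by the elements without univalent vertices. A \emph{homogeneous component} of $\cB$ is given by fixing the arity, the weight and the number of outputs. We always apply $\Hom(X,-)$ and the Chevalley--Eilenberg functor $C^\bullet(\g,-)$ to each homogeneous component separately and then take the direct sum.

\begin{lemma}\label{lem:split}
The part $\delta'$ of $\delta|_{\cB}$ which creates no univalent vertex is an $A$-linear and $\g$-equivariant differential on $\cB$. The complex $\bar\cD_W$ is the total complex of $C^\bullet(\g,\Hom(W,\cB))$.
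\end{lemma}

\begin{proof}
Separating the univalent vertices from the others gives the identification of graded spaces. Let $\iota_x$ be the insertion of a linear function $x\in V$ into a cochain. It acts only on univalent vertices, so it is the usual contraction in $C^\bullet(\g,-)$. By Cartan's formula, $[\delta,\iota_x]$ is the natural action of $x$. The differential $\delta_\g$ of $C^\bullet(\g,-)$ satisfies the same formula, so $\delta-\delta_\g$ commutes with every $\iota_x$ in the graded sense.

Decompose $\delta-\delta_\g$ according to the change in the number $p$ of univalent vertices. No part lowers $p$. The parts which raise $p$ vanish by induction on $p$, since a cochain with $p>0$ killed by all $\iota_x$ is zero. The remaining part commutes with the $\iota_x$, so it is determined by its restriction to $p=0$, which is $\Hom(W,\delta')$. Finally, $\delta$ is a $\g$-equivariant derivation of square zero, hence so is $\delta'$, and $\delta'$ kills $A$.
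\end{proof}

Let $\cL\subset\bar\cD(\Lie_d)$ be spanned by the elements without univalent vertices. In any $\Lie_d$-algebra they give $\g$-invariant elements of $\cB$, on which $\delta=\delta'$. The map $\cD(\Lie_d)\to\cD(V)$ is injective if $V$ is free on infinitely many generators, so $\cL$ is a subcomplex. The cup product now defines canonical morphisms of complexes
\[
\Phi:\cX\otimes\cL\longrightarrow\cD,\qquad \bar\Phi:\bar\cX\otimes\cL\longrightarrow\bar\cD
\]
for every $\cP$, and likewise $\Phi_W$ and $\bar\Phi_W$ for $\cP=\End_V$.

\begin{lemma}\label{lem:filt}
{\rm(a)} Let $C$ be a complex with an exhaustive increasing filtration which is bounded below in each arity. If $H^k(\gr C)=0$ for $k\leq r$, then $H^k(C)=0$ for $k\leq r$. Moreover, a cocycle of arity $r+1$ whose leading term is not exact in $\gr C$ is not exact in $C$.

{\rm(b)} The cones of $\bar\Phi$ and $\Phi$ have the same first nonzero cohomology group, or are both acyclic. The same holds for $\bar\Phi_W$ and $\Phi_W$.
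\end{lemma}

\begin{proof}
(a) If an element of arity $\leq r$ has a closed leading term, we can lower its filtration degree by subtracting a coboundary. Apply this repeatedly to a cocycle for the first claim, and to a supposed primitive for the second.

(b) Filter the cone of $\Phi$ by the power of $\varepsilon$. The first term is the cone of $\bar\Phi$. The other successive quotients are copies of it with the arity raised by at least one.
\end{proof}

\section{Kontsevich graph complexes with coefficients}

Let $R(U)$ be the free graded commutative algebra on bilinear symbols $\omega(u,u')=(-1)^d\omega(u',u)$ of degree $1-d$, where $u,u'\in U$. Monomials in $R(\K^k)$ are graphs on $k$ vertices. An \emph{$R$-module} is a functor $N(U)=\bigoplus_nN_n\otimes_{\bS_n}U^{\otimes n}$ with a natural action of $R(U)$. It is \emph{free} if $N\cong R\otimes Q$ for a functor $Q$ of the same form. The functor $M$ is an $R$-module.

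For an $R$-module $N$, let $\cB(N)$ be the part of $\bigoplus_{k\geq 0}(\tau_1\cdots\tau_kN(\K^k))_{\bS_k}$ in which all valencies are at least $2$, with the differential \eqref{eq:d0}. Then
\[
G:=\cB(R)=\odot\big(\GC_d^{\geq2}[-d]\big)
\]
is the complex of possibly disconnected graphs with at least bivalent vertices. We use finite linear combinations of graphs. The polygon $\ell_k$ with $k$ vertices is nonzero exactly when $k\equiv2d+1\bmod 4$, and it is then a nontrivial cocycle \cite{W1}.

The next lemma is a form of the argument with strings of bivalent vertices in \cite{W1,Wo1}.

\begin{lemma}\label{lem:key}
If $N$ is free, then multiplication $N(0)\otimes G\to\cB(N)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $N=R\otimes Q$ we have
\[
\cB(N)=N(0)\otimes G\ \oplus\ \bigoplus_{n\geq1}Q_n\otimes_{\bS_n}C_n,\qquad C_n=\cB(R\otimes U^{\otimes n}).
\]
The complex $C_n$ is spanned by graphs with $n$ numbered hairs, which count towards the valency. We show that it is contractible. Let $s$ insert a bivalent vertex into the first hair: if this hair is at the vertex $i$, move it to a new vertex $0$ and multiply on the left by $\tau_0\omega_{0i}$. Then $s$ is injective and $C_n=sC_n\oplus C'$, where $C'$ is spanned by the graphs which are not of this form. Put $h=s^{-1}$ on $sC_n$ and $h=0$ on $C'$.

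If $\Gamma\in C'$, the only splitting which lands in $sC_n$ separates the first hair from all other half-edges at its vertex. It gives $s\Gamma$, so $h\delta_0\Gamma=\Gamma$. For any $\Gamma$, splitting the new vertex of $s\Gamma$ gives $s^2\Gamma$, and splitting the old vertices gives $-s\delta_0\Gamma$, because $\tau_0\omega_{0i}$ is odd. Hence
\[
(h\delta_0+\delta_0h)s\Gamma=(s\Gamma-\delta_0\Gamma)+\delta_0\Gamma=s\Gamma .
\]
Thus $h\delta_0+\delta_0h$ is the identity.
\end{proof}

For $\cP=\Lie_d$ the algebra $M$ is freely generated by Lie trees, and the trees with two leaves generate $R$. So $M$ is free and $M(0)=\K$, and the inclusion $G\to\gr\cL$ is a quasi-isomorphism. Killing the trees with at least three leaves is a filtered morphism of complexes $\cL\to G$ which is left inverse to this inclusion on $\gr$. By Lemma \ref{lem:filt},
\begin{equation}\label{eq:HL}
H^\bullet(\cL)\cong H^\bullet(G)=\odot\big(H^\bullet(\GC_d^{\geq2})[-d]\big).
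\end{equation}

\begin{thm}\label{thm:prop}
Let $\cP$ be a prop with a $\Lie_d$-bracket. If $M$ is a free $R$-module, then $\Phi$ is a quasi-isomorphism, so that
\[
H^\bullet(\cD(\cP))\cong H^\bullet(\cX)\otimes\odot\big(H^\bullet(\GC_d^{\geq2})[-d]\big).
\]
\end{thm}

\begin{proof}
Let $M^{(p)}(U)$ be the space of $\bS_p$-coinvariants in the part of $\tau'_1\cdots\tau'_pM(U\oplus\K^p)$ which has degree one in each basis vector of $\K^p$. Then $M^{(p)}(0)$ is the arity $p$ part of $\bar\cX$. By \eqref{eq:d0}, the complex $\gr\bar\cD$ is the direct sum of the $\cB(M^{(p)})$, with the arity shifted by $p$. There is a natural decomposition
\[
R(U\oplus\K^p)=R(U)\otimes\odot\big((U\otimes\K^p)[d-1]\big)\otimes R(\K^p),
\]
so each $M^{(p)}$ is free. By Lemma \ref{lem:key}, the composite $\gr\bar\cX\otimes G\to\gr(\bar\cX\otimes\cL)\to\gr\bar\cD$ is a quasi-isomorphism. So is its first arrow. Now apply Lemma \ref{lem:filt}.
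\end{proof}

\begin{rem}
For $\cP=\Lie_d$ the connected part of $\cX$ is spanned by $\varepsilon$ and $\delta\varepsilon$, since the larger trees vanish by the Jacobi identity. The connected part of Theorem \ref{thm:prop} is therefore the main theorem of \cite{Wo1}.
\end{rem}

For the rest of the paper $\cP=\End_V$. The derivation $D$ is $\varepsilon$ minus the Euler vector field, so $\cX_W=\bar\cX_W\otimes\odot(\K D)$ as complexes. By \eqref{eq:HL}, the morphism $\Phi_W$ induces a map
\[
\bigoplus_{m\geq0}\Ext^\bullet_\g(W,\odot^mV)\otimes\odot\Big(\big(\K D\oplus H^\bullet(\GC_d^{\geq2})\big)[-d]\Big)\longrightarrow H^\bullet(\cD_W),
\]
which is \eqref{eq:main} for $W=\K$. We study it through the $A$-linear multiplication maps
\[
\sigma:A\otimes G\longrightarrow\cB(M)=(\cB,\delta_0),\qquad \sigma':A\otimes\cL\longrightarrow(\cB,\delta').
\]
Denote their cones by $\cN$ and $\cN'$. The inclusion $\cN\to\gr\cN'$ is a quasi-isomorphism. All weights in $\cB$ and $\cL$ are nonnegative, so in weight zero their differentials reduce to $\delta_0$.

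\begin{lemma}\label{lem:red}
{\rm(a)} If $\sigma$ is an $r$-isomorphism, then so are $\gr\bar\Phi_W$ and $\Phi_W$ for every $W$.

{\rm(b)} If $W$ is the enveloping algebra $\mathfrak U(\g)$ with its left regular action, then $\Phi_W$ is an $r$-isomorphism if and only if $\sigma'$ is one.
\end{lemma}

\begin{proof}
The complexes $G$ and $\cL$ are finite-dimensional in each arity and weight. So Lemma \ref{lem:split} identifies the cone of $\bar\Phi_W$ with
\begin{equation}\label{eq:cone}
C^\bullet(\g,\Hom(W,\cN')).
\end{equation}
Its associated graded is quasi-isomorphic to the sum over $p\geq0$ of the complexes $\Hom(\odot^p(\g[1])\otimes W,\cN)$, with the arity raised by $p$. Together with Lemma \ref{lem:filt}, this gives (a). If $W=\mathfrak U(\g)$, then $\Ext^p_\g(W,Y)$ is $Y$ for $p=0$ and vanishes otherwise. Hence \eqref{eq:cone} is quasi-isomorphic to $\cN'$, which gives (b).
\end{proof}

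\section{Kontsevich graph complex from a Lie algebra of infinite slice rank}

\begin{defi}
A $\Lie_d$-algebra $V$ has \emph{finite slice rank} if it contains a graded subspace $\fa$ of finite codimension such that the span $[\fa,\fa]$ is finite-dimensional. Otherwise it has \emph{infinite slice rank}.
\end{defi}

\begin{ex}\label{ex:simple}
The elements $x$ for which $\ad_x$ has finite rank form an ideal, and this ideal contains any such $\fa$. So nonabelian free Lie algebras and loop algebras of simple Lie algebras have infinite slice rank. So does every infinite-dimensional simple Lie algebra $\g$. Otherwise the ideal would be all of $\g$, and $[\g,\g]=[\fa,\fa]+\sum_j[b_j,\g]$ would be finite-dimensional, where the $b_j$ form a basis of a complement of $\fa$.
\end{ex}

We need the supercommutative version of the polynomiality criterion of \cite{ESS}. The proof is theirs, and we repeat it to cover odd generators.

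\begin{lemma}\label{lem:ess}
Let $B=\bigoplus_{j\geq0}B_j$ be a graded commutative algebra with an additional grading, called size, such that $B_0=\K$. Suppose that no nonzero homogeneous element of $B_+=\bigoplus_{j>0}B_j$ is killed by all derivations of size $-1$. Then $B$ is freely generated by any homogeneous complement $T$ of $B_+^2$ in $B_+$.
\end{lemma}

\begin{proof}
The map $\phi:\odot T\to B$ is surjective. Suppose that $f\neq0$ is a homogeneous element of its kernel of least size. Then $f\in\odot^{\geq2}T$. Fix a homogeneous basis of $T$, and let $y$ be a basis element of largest size occurring in $f$. Write $f=\sum_{j=0}^na_jy^j$, with $a_n\neq0$ and all $a_j$ independent of $y$.

Every derivation of $B$ of size $-1$ lifts to a derivation $\partial$ of $\odot T$ of size $-1$, and $\partial f=0$ by minimality. The elements $\partial y$ and $\partial a_j$ do not involve $y$, so $\partial a_n=0$. If $a_n$ had positive size, the hypothesis would give $\phi(a_n)=0$, contrary to minimality. So we may assume $a_n=1$. Then $n\geq2$, and $y$ is even. The coefficient of $y^{n-1}$ in $\partial f$ is $\partial(ny+a_{n-1})$. Hence $ny+a_{n-1}$ is a nonzero element of the kernel of smaller size, a contradiction.
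\end{proof}

We also use the following result of D.~Fuks and D.~Leites.

\begin{fact}\cite[Ch.~2, \S6]{Fu}
The cohomology of the Lie superalgebra $\mathfrak{gl}(p|q)$ with trivial coefficients is isomorphic to that of $\mathfrak{gl}(\max(p,q))$. In particular it vanishes in large arities.
\end{fact}

Here is the first main theorem.

\begin{thm}\label{thm:A}
Let $d\in\mathbb Z$ and let $V$ be a $\Lie_d$-algebra. Then $\Phi_W$ is a quasi-isomorphism for every module $W$ if and only if $V$ has infinite slice rank. In particular, \eqref{eq:main} is an isomorphism whenever $V$ has infinite slice rank.
\end{thm}

\begin{proof}
Assume that the slice rank is infinite. By Lemmas \ref{lem:key} and \ref{lem:red}, it is enough to show that $M$ is free.

Give $B=M(\K^k)$ the size $m+n$ from \eqref{eq:MV}. Inserting a vector of $V\otimes(\K^k)^*$ is a derivation of size $-1$, and so is differentiating the values along a linear form on $V$. A homogeneous element killed by all these derivations is a scalar. So Lemma \ref{lem:ess} applies to $B$.

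Suppose that $\omega_{12}\in B_+^2$. Comparing numbers of inputs and outputs, we see that $[x,y]$ is a finite sum of terms of the forms
\[
\beta(x,y)\,z,\qquad \lambda(x)\,t(y),\qquad t(x)\,\lambda(y),
\]
where $z\in V$, the forms $\beta$ and $\lambda$ are scalar valued, and $t\in\Hom(V,V)$. The common kernel $\fa$ of the forms $\lambda$ has finite codimension, and $[\fa,\fa]$ lies in the span of the vectors $z$. This is excluded, so $\omega_{ij}\notin B_+^2$ for $i\neq j$. For even $d$ we also have $\omega_{ii}\notin B_+^2$, by the substitution $e_i\mapsto e_1+e_2$.

The generators $\omega_{ij}$ of $R(\K^k)$ have distinct multidegrees, so they are linearly independent modulo $B_+^2$. By Lemma \ref{lem:ess} they are part of a free system of generators of $B$, and $B$ is a free $R(\K^k)$-module. Let $R_+$ be the augmentation ideal of $R$. Representations of the groups $\bS_n$ are semisimple, so $R_+M$ has a complementary subfunctor $Q$ in $M$. By the graded Nakayama lemma, $R\otimes Q\to M$ is bijective on each $\K^k$. Thus $M$ is free.

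Conversely, suppose that $\fa$ has finite codimension and $\fz=[\fa,\fa]$ has finite dimension. By Lemma \ref{lem:red}(b), it is enough to derive a contradiction from the assumption that $\cN'$ is acyclic.

The complex $\cN'$ is bounded below and consists of free $\odot\fz$-modules. Let $C$ be any acyclic complex of this kind, and let $z$ be a homogeneous basis vector of $\fz$. If $z$ is even, the exact sequence $0\to C\xrightarrow{z}C\to C/zC\to0$ shows that $C/zC$ is acyclic. If $z$ is odd, the exact sequence $0\to C/zC\xrightarrow{z}C\to C/zC\to0$ gives $H^k(C/zC)\cong H^{k+1}(C/zC)$ for all $k$, and $C/zC$ is again acyclic. By induction $\cN'/\fz\cN'$ is acyclic. Therefore each nonzero polygon $\ell_k$ stays nontrivial in $(\cB/\fz\cB,\delta')$.

Let $\lambda_1,\dots,\lambda_l$ be a homogeneous basis of $(V/\fa)^*$. Modulo $\fz$ the bracket vanishes on $\fa\times\fa$. So there are $t_j\in\Hom(V,V/\fz)$ such that, in $M/\fz M$,
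\[
\omega(u,u')=\sum_{j=1}^l\big((\lambda_j\otimes u)(t_j\otimes u')+(-1)^d(\lambda_j\otimes u')(t_j\otimes u)\big).
\]
Let $E^*$ be the graded space whose basis consists of the symbols $\lambda_j,t_j$. The same formula defines a constant Poisson bracket on $\odot E$, and we get a morphism of $R$-algebras $\odot(U\otimes E^*)\to(M/\fz M)(U)$. The weight zero part of $\cB(\odot(U\otimes E^*))$ is the Chevalley--Eilenberg complex, with trivial coefficients, of the Lie algebra $(\odot^2E)[d-1]$ of quadratic polynomials. This Lie algebra acts on $E$, and $\ell_k$ is a multiple of the pull-back of the cocycle $\operatorname{str}(X^k)$ of $\mathfrak{gl}(E)$. By the Fact, $\ell_k$ has a primitive of weight zero for large $k$. Since $\delta'=\delta_0$ in weight zero, $\ell_k$ is then trivial in $(\cB/\fz\cB,\delta')$. This is a contradiction.
\end{proof}

By \cite{W1}, the cohomology of $\GC_2^{\geq2}$ in total degree zero is the Grothendieck--Teichm\"uller Lie algebra $\grt_1$, taken here as the direct sum of its graded pieces. In negative total degrees it is spanned by $\ell_1$, which has degree $-1$.

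\begin{cor}\label{cor:grt}
Let $\g$ be an ungraded Lie algebra of infinite slice rank. Take $d=2$ and $V=\g[-1]$, so that $\odot V=\wedge\g$ is the Schouten algebra. Then $\grt_1$ embeds into the cohomology of $\cD(V)[2]$ in total degree zero. If $\g$ is simple, this cohomology is
\[
H^2(\g,\K)\oplus H^1(\g,\g)\oplus\K D\oplus\grt_1 .
\]
For $\g=\Der\K[t]$ it is $\K D\oplus\grt_1$.
\end{cor}

\begin{proof}
We take total degree $2$ in \eqref{eq:main}. There $H^p(\g,\wedge^m\g)$ has degree $p+m$, the class $\ell_1$ has degree $1$, and $D$ and $\grt_1$ have degree $2$. If $\g$ is simple, then $H^1(\g,\K)=0$. Also $H^0(\g,\wedge^m\g)=0$ for $m\geq1$, since the support of an invariant tensor is a finite-dimensional ideal. This gives the formula.

The Lie algebra $\Der\K[t]$ is simple and finitely generated, with basis $x_n=t^{n+1}\partial_t$, $n\geq-1$. Its grading is inner. So its homology is computed by the chains of grade zero, which are those of the subalgebra $\mathfrak{sl}_2$, and $H^2(\g,\K)=0$. For the same reason the homogeneous derivations of nonzero grade are inner. A derivation $x_n\mapsto\mu_nx_n$ satisfies $\mu_{n-1}=\mu_n+\mu_{-1}$ for $n\geq 0$, so it is a multiple of $\ad x_0$.
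\end{proof}

\section{The commuting variety and the optimal range}

From now on $d=1$ and $V=\g$ is an ungraded Lie algebra of any dimension.

\begin{defi}
For a finite-dimensional subspace $E\subset\g$, let $c(E)$ be the codimension in $E\times E$ of the affine scheme $\{[x,y]=0\}$. Put $c(\g)=\sup_Ec(E)$.
\end{defi}

The bracket is a skew form on $E$ with values in the polynomial ring $A_E=\odot[E,E]\subset A$. For a prime $\fp\subset A_E$, let $\rk(\fp)$ be its rank over the residue field $\kappa(\fp)$. Let $I_n(E)\subset A_E$ be the ideal generated by its Pfaffians of order $2n+2$, which cuts out the locus of rank $\leq2n$. Then
\begin{equation}\label{eq:c}
c(E)=\min_{\fp}\big(\hgt\fp+\rk(\fp)\big)=\min_{n\geq0}\big(2n+\hgt I_n(E)\big).
\end{equation}
This is the symmetry of geometric rank \cite{KMZ}. Indeed, the middle term is the codimension of $\{(\xi,x):\xi([x,E])=0\}$ in $[E,E]^*\times E$. Over each point $x\in E$, this scheme and the commuting scheme both have linear fibres of codimension $\rk(\ad_x|_E)$.

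The heights in \eqref{eq:c} do not decrease when $E$ grows, so neither does $c(E)$. If $0<\dim\g<\infty$, the commuting pairs $(x,tx)$ with $t$ a scalar show that
\begin{equation}\label{eq:cdim}
c(\g)<\dim\g .
\end{equation}

We first study $\sigma$ at a single point. For nondegenerate forms, part (a) below is the classical passage from invariants to graphs \cite{GS,Ko}.

\begin{lemma}\label{lem:point}
Let $E$ be a finite-dimensional space over a field $\mathbb F\supset\K$, with a skew form of rank $2n$ and kernel $Z$. Use this form to make $N(U)=\odot(U\otimes E^*)$ an $R$-module.

{\rm(a)} The map $\mathbb F\otimes G\to\cB(N)$ is a $2n$-isomorphism.

{\rm(b)} Let $\zeta\in E^*$ be nonzero on $Z$. Put $\zeta_i=e_i\otimes\zeta$, $a=\tau_1\zeta_1^2$ and $b=\delta_0a$. Then $ab^n$ is a cocycle of arity $2n+1$ and weight zero, and its class does not come from $\mathbb F\otimes G$.
\end{lemma}

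\begin{proof}
Write $E=E_1\oplus Z$; in case (b) choose $E_1\subset\ker\zeta$. By \eqref{eq:d0}, $\cB(N)$ is the graded Chevalley--Eilenberg complex, with trivial coefficients, of $\odot^{\geq2}E$ with its constant Poisson bracket. The subalgebra $\odot^2E_1=\mathfrak{sp}(E_1)$ acts semisimply on this complex and trivially on its cohomology. So we may replace $N$ by
\[
N^{\mathfrak{sp}}(U)=\odot(U\otimes E_1^*)^{\mathfrak{sp}(E_1)}\otimes\odot(U\otimes Z^*).
\]
By the fundamental theorems for the symplectic group \cite[Ch.~VI]{We}, the invariants of $k$ vectors in $E_1$ are generated by the $\omega_{ij}$, and there are no relations if $k\leq2n+1$. Hence there is an exact sequence
\[
0\longrightarrow\mathcal K\longrightarrow\cB\big(R\otimes\odot(U\otimes Z^*)\big)\longrightarrow\cB(N^{\mathfrak{sp}})\longrightarrow0
\]
in which $\mathcal K$ vanishes in arities $\leq2n+1$. By Lemma \ref{lem:key}, the middle term is quasi-isomorphic to $\mathbb F\otimes G$. This proves (a).

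The elements $a$ and $b=\tau_1\tau_2\omega_{12}\zeta_1\zeta_2$ are defined in the middle term. There
\begin{equation}\label{eq:pf}
\delta_0(ab^n)=b^{n+1}=\frac{1}{(2n+1)!!}\,\tau_1\cdots\tau_{2n+2}\,\Pf(\omega_{ij})_{1\leq i,j\leq2n+2}\,\zeta_1\cdots\zeta_{2n+2}.
\end{equation}
This element is nonzero, and it lies in $\mathcal K$ because the form has rank $2n$. It is not exact in $\mathcal K$, which vanishes in arity $2n+1$. So the connecting homomorphism does not kill the class of $ab^n$, which proves (b).
\end{proof}

To pass from points to the whole space we use a form of the acyclicity lemma \cite{PS}.

\begin{lemma}\label{lem:depth}
Let $C$ be a bounded below complex of free modules over a polynomial ring $S$ in finitely many variables. If $q$ is the least integer with $H^q(C)\neq0$, then $H^{q-\hgt\fp}(C\otimes_S\kappa(\fp))\neq0$ for some prime $\fp$.
\end{lemma}

\begin{proof}
Let $\fp$ be an associated prime of $H^q(C)$, and let $K$ be the Koszul resolution of $\kappa(\fp)$ over the regular local ring $S_\fp$. Then
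\[
H^q\big(\Hom_{S_\fp}(K,C_\fp)\big)=\Hom_{S_\fp}\big(\kappa(\fp),H^q(C)_\fp\big)\neq0 .
\]
Since $K$ is self-dual, $\Hom_{S_\fp}(K,C_\fp)$ is quasi-isomorphic to $(C\otimes_S\kappa(\fp))[-\hgt\fp]$.
\end{proof}

Here is the second main theorem.

\begin{thm}\label{thm:B}
Let $\g\neq0$ be a Lie algebra and let $r\geq 0$ be an integer. Then $\Phi_W$ is an $r$-isomorphism for every $\g$-module $W$ if and only if $r\leq c(\g)$. If $\g$ is finite-dimensional, it suffices to test finite-dimensional $W$.

In particular, \eqref{eq:main} is bijective in arities $\leq c(\g)$ and injective in arity $c(\g)+1$.
\end{thm}

\begin{proof}
For a finite-dimensional subspace $E\subset\g$, let $\cN_E$ be the cone of
\[
A\otimes G\longrightarrow\cB\big(A\otimes\odot(U\otimes E^*)\big).
\]
Restricting all inputs to $E$ gives a map $\cN\to\cN_E$.

\emph{Step 1: the range.} The complex $\cN_E$ is obtained by the flat base change $A_E\to A$ from a complex of free $A_E$-modules. By Lemma \ref{lem:point}(a), the fibre of the latter at $\fp$ has no cohomology in arities $\leq\rk(\fp)$. Lemma \ref{lem:depth} and \eqref{eq:c} give
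\[
H^k(\cN_E)=0\qquad\text{for }k\leq c(E).
\]
Let $r\leq c(\g)$. We claim that $H^k(\cN)=0$ for $k\leq r$. If $\dim\g<\infty$, take $E=\g$.

In general, fix the weight and the difference between the number of outputs and the arity, counting one output for each edge of a graph in $G$. Both numbers are preserved by $\delta_0$ and by $\sigma$. The corresponding summand of $\cN$ is the inverse limit of those of the $\cN_E$, over the directed set of all $E$ with $c(E)\geq r$. In each arity this inverse system is a finite sum of systems $\Hom_\K(X_E,Y)$, where $X_E$ is a direct system of vector spaces and $Y$ is fixed. Their higher derived limits vanish, since directed colimits and $\Hom_\K(-,Y)$ are exact. So on each summand there is a spectral sequence $\varprojlim^jH^k(\cN_E)\Rightarrow H^{j+k}(\cN)$, and the claim follows. By Lemma \ref{lem:red}(a), every $\Phi_W$ is an $r$-isomorphism.

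\emph{Step 2: a prime at which the minimum is attained.} Assume now that $c=c(\g)<\infty$. Only $n\leq c/2$ can give the minimum in \eqref{eq:c}, and the heights are monotone in $E$. So there is an $n$ such that $\hgt I_n(E)=h:=c-2n$ for all sufficiently large $E$. Fix such an $E$ with $c(E)=c$ and $\dim E>2n$. If $\dim\g<\infty$, we take $E=\g$ and use \eqref{eq:cdim}.

Choose a homogeneous regular sequence $f_1,\dots,f_h$ in $I_n(E)$, and let $J\subset A$ be the ideal it generates. The ideal $J$ has finitely many minimal primes, and they are extended from primes of $A_E$ of height $h$. For each $E'\supset E$ the ideal $I_n(E')$ has height $h$ and contains the $f_i$, so it lies in one of these primes. As the $E'$ form a directed set, one minimal prime $\fp$ contains all the $I_n(E')$. Choose a homogeneous $g\in A$ whose class in $A/J$ has annihilator $\fp$.

The rank of the bracket on $E\otimes\kappa(\fp)$ is at most $2n$, and it is at least $c-h=2n$ by \eqref{eq:c}. Since $\dim E>2n$, its kernel is nonzero. Choose $\zeta\in\g^*$ which does not vanish on this kernel, and define $a,b\in\cB(M)$ as in Lemma \ref{lem:point}(b).

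\emph{Step 3: a class of weight zero in $H^{c+1}(\cN)$.} For a graded $A$-module $Y$, let $\cN(Y)$ be the version of $\cN$ with values in $Y$ instead of $A$. This is an exact functor of $Y$. By \eqref{eq:pf}, all values of $\delta_0(g\,ab^n)$ lie in $g\fp\subset J$. So $g\,ab^n$ is a cocycle of $\cN(A/J)$, of arity $2n+1$ and weight zero.

Restrict it to $E$ and localize at $\fp$. The result is the image of the class of $ab^n$ under the map
\[
H^{2n+1}\big(\cN_E\otimes_A\kappa(\fp)\big)\longrightarrow H^{2n+1}\big(\cN_E\otimes_A(A/J)_\fp\big)
\]
induced by the injection $g:\kappa(\fp)\to(A/J)_\fp$. The cokernel $Y$ of this injection has finite length over $A_\fp$, so $H^{2n}(\cN_E\otimes_AY)=0$ by Lemma \ref{lem:point}(a). Hence the displayed map is injective. By Lemma \ref{lem:point}(b), we conclude that $H^{2n+1}(\cN(A/J))\neq0$ in weight zero.

On the other hand, dividing the coefficient module by a nonzerodivisor lowers the range of vanishing cohomology by at most one. If the weight zero part of $\cN$ had no cohomology in arities $\leq c+1$, that of $\cN(A/J)$ would have none in arities $\leq c+1-h=2n+1$. In view of Step 1, it follows that $H^{c+1}(\cN)\neq0$ in weight zero.

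\emph{Step 4: optimality.} A cocycle of weight zero in $\cN$ is also a cocycle of $\cN'$. By Steps 1 and 3 and Lemma \ref{lem:filt}(a), the first nonzero cohomology of $\cN'$ is in arity $c+1$. By Lemma \ref{lem:red}(b), the map $\Phi_W$ is not a $(c+1)$-isomorphism for $W=\mathfrak U(\g)$.

If $\dim\g<\infty$, then $\cN'$ is a sum of finite-dimensional $\g$-modules, so $H^{c+1}(\cN')$ has a finite-dimensional submodule $W\neq0$. For this $W$, the cohomology of \eqref{eq:cone} in arity $c+1$ is $\Hom_\g(W,H^{c+1}(\cN'))\neq0$.
\end{proof}

\section{On the deformations of Lie--Poisson algebras}\label{sec:red}

For reductive Lie algebras no twisting is needed to see that the range is optimal. We use the following result of R.~Richardson.

\begin{fact}\cite{Ri}
The commuting variety of a finite-dimensional reductive Lie algebra $\g$ has dimension $\dim\g+\rk\g$. Thus $c(\g)$ is the number of roots of $\g$ over the algebraic closure of $\K$.
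\end{fact}

\begin{thm}
Let $\g\neq0$ be a finite-dimensional reductive Lie algebra with $2n$ roots. The map
\[
H^\bullet(\g,\K)\otimes(\odot\g)^\g\otimes\odot\Big(\big(\K D\oplus H^\bullet(\GC_1^{\geq2})\big)[-1]\Big)\longrightarrow H^\bullet(\cD(\g))
\]
is bijective in arities $\leq2n$. In arity $2n+1$ it is injective but not surjective. Explicitly, let $x_i$ be a basis of $\g$ and put $a=\sum_{i,j}x_ix_j\,\partial^2/\partial x_i\partial x_j$. Then $a\,(\delta a)^n$ is a cocycle whose class is not in the image.
\end{thm}

\begin{proof}
The module $\odot\g$ is semisimple, so $H^\bullet(\g,\odot\g)=H^\bullet(\g,\K)\otimes(\odot\g)^\g$. By Theorem \ref{thm:B}, only the last claim needs a proof.

The cochain $a$ is $\tau_1\zeta_1^2$ for the tautological form $\zeta:\g\to A$. It is an invariant element of $\cB$ of weight zero, so $\delta a=\delta_0a$ by Lemma \ref{lem:split}. The generic rank of the Lie--Poisson bracket is $2n$, so $(\delta a)^{n+1}=0$ by \eqref{eq:pf}. Thus $a(\delta a)^n$ is a cocycle of weight zero.

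At the generic point $\xi$ of $\g^*$, the form $\zeta$ is $\xi$ itself, and the kernel of the bracket is the stabilizer $\g_\xi$. Identify $\g^*$ with $\g$ by a nondegenerate invariant symmetric form. Then $\xi\in\g_\xi$ and $\zeta(\xi)=\langle\xi,\xi\rangle\neq0$. By Lemma \ref{lem:point}(b), the cocycle is not exact in $\cN$, even over the field of fractions of $A$. So it is not exact in the cone of $\gr\bar\Phi$, which contains $\gr\cN'$ as a direct summand. That cone has no cohomology in arities $\leq2n$, by Step 1 above and Lemma \ref{lem:red}(a). By Lemma \ref{lem:filt}, the cocycle is not exact in the cone of $\Phi$.
\end{proof}

For $d=1$, the cohomology of $G$ vanishes in arity one and is spanned in arity two by the theta graph \cite[\S6]{Wo1}. Let $\Theta\in H^2(\cD(\g))$ be its image. By \cite[\S8]{Wo1}, this is, up to a nonzero factor, the leading term of the deformation of the Lie--Poisson bracket given by the commutator in $\mathfrak U(\g)$. Theorem \ref{thm:B} shows what becomes of this universal deformation in each Lie algebra.

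\begin{cor}
If $\g$ is not abelian, then $\Theta\neq0$. If $c(\g)\geq2$, the infinitesimal polydifferential deformations of the Lie algebra $\odot\g$ are classified by
\[
H^2(\cD(\g))=\bigoplus_{m\geq0}\Big(H^2(\g,\odot^m\g)\oplus H^1(\g,\odot^m\g)\,D\oplus(\odot^m\g)^\g\,\Theta\Big).
\]
For finite-dimensional semisimple $\g\neq 0$, this is the free $(\odot\g)^\g$-module generated by $\Theta$.
\end{cor}

\begin{proof}
A nonabelian Lie algebra has $c(\g)\geq1$, so \eqref{eq:main} is injective in arity two. It is bijective there if $c(\g)\geq2$. A nonzero semisimple Lie algebra has at least two roots, and the first two summands vanish by the Whitehead lemmas.
\end{proof}

\end{document}
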